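\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\cost}{cost}

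\begin{document}
\title[Components of Exotic Spaltenstein Varieties]{Dimensions of the Irreducible Components of Exotic Spaltenstein Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nandakumar, Rosso and Saunders showed that the irreducible components of an exotic Springer fibre are indexed by standard bitableaux and all have the same dimension. For partial flags, smaller components appear. We prove that, for flags with steps $\alpha_1,\dots,\alpha_m$, every component falls short of the expected dimension by at most $\sum_i\lfloor\alpha_i/2\rfloor$, and that this is optimal for every $\alpha$. A second bound depends only on the orbit. As a result, the components are indexed by semistandard bitableaux for all $\alpha$ exactly when the bipartition satisfies one of two interlacing conditions. The only other orbits whose exotic Spaltenstein varieties are all equidimensional are those with one row.
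\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In type A, the irreducible components of a Springer fibre are indexed by standard tableaux. Spaltenstein \cite{Spa} proved this together with its extension to partial flags: the resulting varieties are again equidimensional, and their components are indexed by semistandard tableaux. In the other classical types equidimensionality can fail for partial flags, although Li \cite{Li} has shown that it holds when the sizes of all the Jordan blocks have the same parity.

Kato's exotic nilpotent cone \cite{Kat} is a variety with an action of $\Sp_{2n}$ which shares many features of type A. Its orbits are indexed by the bipartitions $(\mu,\nu)$ of $n$, and its stabilisers are connected. Nandakumar, Rosso and Saunders \cite[Theorem 2.12]{NRS} attach to each flag in an exotic Springer fibre a sequence $\Phi(F_\bullet)$ of bipartitions. They prove that the components are the closures of the sets $\Phi^{-1}(T)$, with $T$ a standard bitableau, and that these all have the same dimension.

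Rosso and Saunders \cite{RS} introduced the analogous varieties of partial flags, the exotic Spaltenstein varieties. They conjectured an upper bound for the dimension, which we call the expected dimension, and that the components attaining it correspond to semistandard bitableaux. They proved this for endomorphisms of square zero. They also found a component of smaller dimension. So their conjecture leaves open two questions which do not arise for Springer fibres: how small can a component be, and for which orbits do bitableaux account for all of the components?

Our main result, Theorem \ref{main}, answers both. For flags with steps $\alpha=(\alpha_1,\dots,\alpha_m)$, every component is the closure of a fibre of $\Phi$, and its dimension falls short of the expected one by at most
$$\lfloor\alpha_1/2\rfloor+\dots+\lfloor\alpha_m/2\rfloor .$$
This bound is attained for every $\alpha$. For complete flags it is zero, which gives the theorem of \cite{NRS}. Moreover, the components are exactly the ones given by semistandard bitableaux, for all $\alpha$, if and only if
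\begin{equation}\label{interlace}
\mu_r+1\ge\nu_r\ge\mu_{r+1}\ \text{ for all }r,
\qquad\text{or}\qquad
\mu_r\ge\nu_r\ge\mu_{r+1}-1\ \text{ for all }r.
\end{equation}
The conjecture of \cite{RS}, which concerns only the components of the expected dimension, follows from the first step of the proof (Proposition \ref{strata}).

As in \cite{Spa,NRS,RS}, we begin by projecting a flag to its first subspace. For lines, this analysis is closely related to Kim's restriction formula \cite{Kim}. The main task is then to show that small fibres of $\Phi$ lie in the closures of larger ones. For complete flags, \cite{NRS} does this using the exotic Steinberg variety and an equidimensionality theorem of Kato. We instead relax the conditions on the vector at the intermediate steps of the flag and count equations. A shift operation, which exchanges the roles of $\mu$ and $\nu$, gives a second inequality of the same kind. The bounds come from adding the two.

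\section{Background and Notation}

Let $V$ be a complex symplectic space of dimension $2n$ and let $G=\Sp(V)$. The \emph{exotic nilpotent cone} $\fN$ consists of the pairs $(v,x)$, where $v\in V$ and $x$ is a nilpotent self-adjoint endomorphism of $V$.

We identify a bipartition $(\mu,\nu)$ with the sequence
$$c=(c_1,c_2,c_3,c_4,\dots)=(\mu_1,\nu_1,\mu_2,\nu_2,\dots)$$
and call it a \emph{type}. Thus a type is a finitely supported sequence of nonnegative integers with $c_j\ge c_{j+2}$. We write $\la=\mu+\nu$. For any finitely supported sequence put $|c|=\sum c_j$ and $N(c)=\sum(j-1)c_j$. For a type, $N(c)=2N(\la)+|\nu|$ is the number $b(\mu,\nu)$ of \cite{NRS}. The transpose of a partition $\kappa$ is $\kappa^{tr}$.

\begin{theorem}[{\cite{Kat}, \cite[Theorem 6.1, Lemma 2.5]{AH}, \cite{Tra}}]\label{orbits}
The $G$-orbits on $\fN$ are indexed by the types $c$ with $|c|=n$, and all stabilisers are connected. A pair $(v,x)$ has type $(\mu,\nu)$ if and only if $V$ is the sum of two $x$-stable Lagrangians, one of which has a basis $v_{rk}$ $(1\le k\le\la_r)$ with $xv_{rk}=v_{r,k-1}$ and $v=\sum_rv_{r,\mu_r}$, where $v_{r0}=0$. In that case the Jordan type of $x$ on $V/\C[x]v$ is $(c_1+c_2,\,c_2+c_3,\dots)$, and this partition determines $c$.
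\end{theorem}

If $F$ is an isotropic $x$-stable subspace with $v\in F^\perp$, the \emph{reduction} of $(v,x)$ by $F$ is the induced pair on $F^\perp/F$.

\begin{definition}
Let $(v,x)$ have type $c$, let $d$ be a type, and let $\alpha=(\alpha_1,\dots,\alpha_m)$ be a composition of $|c|-|d|$. Let $\cC^\alpha_{c/d}$ be the variety of isotropic flags $0=F_0\subset\dots\subset F_m$ such that
$$\dim F_i/F_{i-1}=\alpha_i,\qquad xF_i\subseteq F_{i-1},\qquad v\in F_m^\perp,$$
and the reduction by $F_m$ has type $d$. Put $\Phi(F_\bullet)=(c^0,\dots,c^m)$, where $c^i$ is the type of the reduction by $F_i$. The \emph{expected dimension} is
$$D^\alpha_{c/d}=N(c)-N(d)-\sum_i\binom{\alpha_i}{2},$$
and the \emph{defect} of an irreducible component $Z$ is $D^\alpha_{c/d}-\dim Z$.
\end{definition}

We omit $d$ when $d=0$. Then $F_m$ is a Lagrangian containing $v$, and $\cC^\alpha_c$ is the \emph{exotic Spaltenstein variety} of \cite{RS}. For $\alpha=(1^n)$ it is the exotic Springer fibre.

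\begin{definition}
Let $c,d$ be types and $a=c-d$. A \emph{defect} of the step $(c,d)$ is an index $l$ with $a_l\notin\{0,1\}$. The step is \emph{admissible} if every defect $l$ satisfies
$$l\ge2,\qquad c_{l-1}=c_{l+1},\qquad (a_{l-1},a_l,a_{l+1})=(0,2,0)\ \text{ or }\ (1,-1,1).$$
A \emph{chain} of content $\alpha$ from $c$ to $d$ is a sequence of types $T=(c^0,\dots,c^m)$ with $c^0=c$, $c^m=d$ and $|c^{i-1}|-|c^i|=\alpha_i$. It is admissible if all its steps are, and $\df T$ is the total number of defects of its steps.
\end{definition}

A step without defects removes a vertical strip from each of $\mu$ and $\nu$. So the chains from $c$ to $0$ without defects are the \emph{semistandard bitableaux} of shape $c$, in the row-strict convention of \cite{RS}. For a type $c$, put $n_j=\max(c_{j+1}-c_j,0)$ and
$$\delta_+(c)=\sum_{j\text{ odd}}\Big\lfloor\frac{n_j}2\Big\rfloor+\sum_{j\text{ even}}\Big\lceil\frac{n_j}2\Big\rceil,\qquad
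\delta_-(c)=\sum_{j\text{ odd}}\Big\lceil\frac{n_j}2\Big\rceil+\sum_{j\text{ even}}\Big\lfloor\frac{n_j}2\Big\rfloor .$$
The two conditions in \eqref{interlace} say that $\delta_+(c)=0$ and that $\delta_-(c)=0$, respectively.

\begin{theorem}\label{main}
Let $c=(\mu,\nu)$ denote a bipartition of $n$ and $\alpha$ a composition of $n$.
\begin{enumerate}
\item Every irreducible component of $\cC^\alpha_c$ is $\overline{\Phi^{-1}(T)}$ for a unique admissible chain $T$. It has dimension $D^\alpha_c-\df T$, and
$$0\le\df T\le\min\Big\{\sum_i\lfloor\alpha_i/2\rfloor,\ \delta_+(c),\ \delta_-(c)\Big\}.$$
Every semistandard bitableau of shape $c$ and content $\alpha$ gives a component.
\item For every $\alpha$, some $\cC_c^\alpha$ has a component of defect $\sum_i\lfloor\alpha_i/2\rfloor$. For every $c$, some $\cC_c^\alpha$ has a component of defect $\sum_j\lfloor n_j/2\rfloor$.
\item Given $c$, the components of $\cC_c^\alpha$ are exactly the $\overline{\Phi^{-1}(T)}$ with $T$ semistandard, for every $\alpha$, if and only if \eqref{interlace} holds.
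\item Given $c$, all the nonempty varieties $\cC_c^\alpha$ are equidimensional if and only if \eqref{interlace} holds or $\mu+\nu$ has one row.
\end{enumerate}
\end{theorem}

By (2), the bound $\min\{\delta_+(c),\delta_-(c)\}$ is attained whenever the indices $j$ with $n_j$ odd all have the same parity. This includes all orbits with $v=0$.

\section{Strategy of the Proof}

A family of points of one orbit becomes constant, up to the group action, after an \'etale base change. Accordingly, our fibre bundles are locally trivial in the \'etale topology.

Let $(v,x)$ have type $c$ and put $k=|c|-|d|$. Write $\cB(c,d)=\cC^{(k)}_{c/d}$ for the variety of isotropic $k$-dimensional subspaces of $\ker x\cap v^\perp$ with reduction of type $d$.

\begin{proposition}\label{step}
The variety $\cB(c,d)$ is nonempty if and only if $(c,d)$ is admissible. It is then irreducible, of dimension $N(c)-N(d)-\binom k2-\df(c,d)$.
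\end{proposition}

\begin{proposition}\label{strata}
The subvariety $\Phi^{-1}(T)\subseteq\cC^\alpha_{c/d}$ is nonempty if and only if $T$ is admissible. It is then irreducible, of dimension $D^\alpha_{c/d}-\df T$.
\end{proposition}

\begin{proof}
The map $F_\bullet\mapsto F_1$ makes $\Phi^{-1}(T)$ a fibre bundle over $\cB(c^0,c^1)$ with fibre $\Phi^{-1}(c^1,\dots,c^m)$. Apply Proposition \ref{step} and induction on $m$.
\end{proof}

This gives all of Theorem \ref{main}(1) except the upper bound on $\df T$. For that we need a necessary condition for $T$ to label a component. For any step, with $a=c-d$, put
$$\cost(c,d)=\sum_{r\ge1}\Big\lfloor\frac{|a_{2r-1}-a_{2r}|}{2}\Big\rfloor .$$
The cost of a chain is the sum of the costs of its steps. For an admissible chain, $\cost T=\df T$. To \emph{raise} a type $(\mu,\nu)$ is to replace it by a type $(\mu^+,\nu^+)$ with $\mu^+\supseteq\mu$ and $\mu^++\nu^+=\mu+\nu$.

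\begin{proposition}\label{raise}
Suppose that $\overline{\Phi^{-1}(T)}$ is an irreducible component of $\cC^\alpha_{c/d}$. Let $S$ be any chain from $c$ to $d$, admissible or not, obtained by raising the intermediate terms of $T$. Then $\df T\le\cost S$.
\end{proposition}

Propositions \ref{step} and \ref{raise} are proved in Section \ref{sec:props}, using the calculations of Section \ref{sec:types}. In Section \ref{sec:bounds} we choose suitable chains $S$ and obtain the bounds. In Section \ref{sec:small} we construct the components of positive defect needed for the rest of the theorem.

\section{Calculating Exotic Types}\label{sec:types}

Fix $x$ of Jordan type $\la\cup\la$, with centraliser $G_x$. A \emph{block decomposition} is an orthogonal decomposition $V=\bigoplus_{r\ge1} B_r$ into $x$-stable subspaces, where $B_r$ has Jordan type $(\la_r,\la_r)$. We allow $\la_r=0$. The \emph{order} of a vector $w$ is the least $k\ge0$ with $x^kw=0$.

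\subsection{The type of a vector}
Say that a partition $\mu$ \emph{fits} $\la$ if $\nu=\la-\mu$ is also a partition. Following \cite{AH,AHS}, put
$$E_\mu=E_\mu(V)=\sum_r\ker x^{\mu_r}\cap\im x^{\nu_r}.$$
We have $\min(\mu_r,\la_s-\nu_r)\le\mu_s$, with equality for $r=s$. Hence, for every block decomposition,
$$E_\mu=\bigoplus_s\ker(x^{\mu_s}|_{B_s}),\qquad\dim E_\mu=2|\mu|.$$
Apply this to the normal form in Theorem \ref{orbits}. It shows that, if $(v,x)$ has type $(\mu^0,\nu^0)$, then $v\in E_\mu$ if and only if $\mu^0\subseteq\mu$. In particular the vectors of type $(\mu,\nu)$ form a dense open subset of $E_\mu$, which is a single $G_x$-orbit.

\begin{lemma}\label{full}
Let $v=\sum v_r\in E_\mu$, with $v_r\in B_r$. Call $s$ \emph{full} if $v_s$ has order $\mu_s$. Then $(v,x)$ has type $(\mu,\nu)$ if and only if for every $r$ there is a full $s$ such that either $s\ge r$ and $\mu_s=\mu_r$, or $s\le r$ and $\nu_s=\nu_r$.
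\end{lemma}

\begin{proof}
Let $o_s$ be the order of $v_s$. The first partition in the type of $(v,x)$ is the smallest one which fits $\la$ and has $s$-th part at least $o_s$ for all $s$. Its $r$-th part is
$$\max_s\big(o_s-\max(\la_s-\la_r,0)\big).$$
Each term is at most $\mu_r$, with equality exactly in the stated cases.
\end{proof}

\subsection{The shift}
For $p\ge c_2$, write $(p,c)$ for the type $(p,c_1,c_2,\dots)$. Note that $N(p,c)=N(c)+|c|$.

\begin{lemma}\label{shift}
Let $p\ge\max(c_2,1)$.
\begin{enumerate}
\item If $p\ge\la_1$, then $\cC^\alpha_{(p,c)/(p,d)}$ is a vector bundle over $\cC^\alpha_{c/d}$. The preimage of $\Phi^{-1}(c^0,\dots,c^m)$ is $\Phi^{-1}((p,c^0),\dots,(p,c^m))$.
\item If $\cC^\alpha_c$ has a component of a given defect, then so does $\cC^{(\alpha,1^p)}_{(p,c)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(v,x)$ have type $c$. Form the symplectic space $\tilde V=C\oplus V\oplus C^*$, where $C$ and $C^*$ have dual bases $f_1,\dots,f_p$ and $f_1^*,\dots,f_p^*$. Put $f_{p+1}=0$ and $f_0^*=v$, and define
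$$\tilde v=f_1,\qquad \tilde xf_k=f_{k+1},\qquad \tilde xf_k^*=f^*_{k-1},\qquad \tilde xw=xw+\langle w,v\rangle f_1\quad(w\in V).$$
Then $\tilde x$ is nilpotent and self-adjoint, and $C=\C[\tilde x]\tilde v$. In $\tilde V/C$ the vector $f_p^*$ has order $p+c_1\ge\la_1$, which is the largest order that occurs. So it generates a direct summand, and the quotient by this summand is $V/\C[x]v$. By Theorem \ref{orbits}, the pair $(\tilde v,\tilde x)$ has type $(p,c)$.

Let $\cP$ be the variety of isotropic flags $\tilde F_\bullet$ in $\tilde v^\perp$, with steps $\alpha$, such that $\tilde x\tilde F_i\subseteq\tilde F_{i-1}$ and $\tilde F_m\cap C=0$. Such a flag lies in $C^\perp=C\oplus V$. It is therefore the graph of a linear map $\phi=\sum\phi_kf_k:F_m\to C$ over an isotropic flag $F_\bullet$ in $V$. The conditions on the graph are that $xF_i\subseteq F_{i-1}$ and
$$\phi_1(xw)=\langle w,v\rangle,\qquad\phi_{k+1}(xw)=\phi_k(w)\qquad(w\in F_m,\ k<p).$$
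Write $\phi_p=\langle\,\cdot\,,u\rangle$, with $u\in V$ determined modulo $F_m^\perp$. The last conditions become
\begin{equation}\label{graph}
\phi_k=\langle\,\cdot\,,x^{p-k}u\rangle,\qquad v-x^pu\in F_m^\perp .
\end{equation}

(1) Here $x^p=0$. So $v\in F_m^\perp$, and $u\in V/F_m^\perp$ is arbitrary. For $u=0$, the reduction by $\tilde F_i$ is obtained from the reduction by $F_i$ through the construction above, so it has type $(p,c^i)$.

For general $u$, use \eqref{graph} to define $\phi$ on all of $V$, and put $\phi(C)=0$. Then $1+\phi$ is an automorphism of $C^\perp$ which preserves the form and commutes with $\tilde x$. Hence the Jordan type of $(C+\tilde F_i)^\perp/\tilde F_i$ does not depend on $u$. This space is dual to $\tilde F_i^\perp/(C+\tilde F_i)$, so the type of the reduction is $(p,c^i)$ by Theorem \ref{orbits}. Finally, every flag in $\cC^\alpha_{(p,c)/(p,d)}$ lies in $\cP$, because the image of $\tilde v$ in its last reduction has order $p$.

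(2) Here $|\alpha|=n$. A flag in $\cP$ has a unique extension to a point of $\cC^{(\alpha,1^p)}_{(p,c)}$, since the Lagrangian must be $\tilde F_m+C$. Thus $\cP$ is an open subset of that variety.

Let $\cM$ be the variety of pairs $(u,F_\bullet)$ with $u\in V$, $xF_i\subseteq F_{i-1}$ and $v-x^pu\in F_m^\perp$. It is an affine bundle of rank $n$ over $\cP$. As $p\ge\nu_1$, we have $x^pV\subseteq E_\mu$. So $(v-x^pu,x)$ has type $c$ for $u$ in a nonempty open subset of $V$. Over this subset, $\cM$ is a fibre bundle with fibre $\cC_c^\alpha$. A component $Z$ of $\cC^\alpha_c$ therefore gives a component of $\cP$ of dimension $\dim Z+n$. The expected dimension also increases by $n$.
\end{proof}

\subsection{The Jordan type of $x$ on $F^\perp/F$}
Let $K_h=\ker x\cap\im x^{h-1}$. The space $M_h=K_h/K_{h+1}$ has a symplectic form, whose value on $x^{h-1}w$ and $x^{h-1}w'$ is $\langle x^{h-1}w,w'\rangle$. We may write $V=\bigoplus_hM_h\otimes\C[t]/(t^h)$ with $x=t$.

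The group $G_x$ induces on $\ker x$ all the automorphisms which preserve the $K_h$ and the forms on the $M_h$. Indeed, it contains $\prod\Sp(M_h)$. Also, let $h<h'$ and $f:M_h\to M_{h'}$. The adjoint of $y=f\otimes t^{h'-h}$ vanishes on $\ker x$, so the element $y-y^*$ of the Lie algebra of $G_x$ acts on $\ker x$ as $f$.

Thus every subspace $F\subseteq\ker x$ is $G_x$-conjugate to its associated graded subspace of $\bigoplus M_h$. By Witt's theorem there is a block decomposition with $F=\bigoplus(F\cap B_r)$. Put $b_r=\dim F\cap B_r\in\{0,1,2\}$, and order the blocks of each size so that $b_r$ is weakly increasing. The sequence $b$ classifies the $G_x$-orbit of $F$. The subspace $F$ is isotropic if and only if $b_r\le\la_r$ for all $r$, and then $F^\perp/F$ is a sum of blocks of sizes $\la_r-b_r$.

Call an isotropic $F$ \emph{straight} if $\la-b$ is weakly decreasing. The straight $F$ for which $F^\perp/F$ has a given Jordan type $\la'\cup\la'$ form one orbit $\cO$, with $b=\la-\la'$. Put $k=|b|$ and $q=\#\{r:b_r=2\}$. Then
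\begin{equation}\label{dimO}
\dim\cO=\sum_{r\le s}(2-b_r)b_s=2N(b)+k-\binom k2-q .
\end{equation}
To see the first equality, note that the terms with $\la_r>\la_s$ count the choices of $F$ with a given associated graded subspace. The Grassmannian of $M_h$ has dimension $\sum(2-b_r)b_s$, summed over all $r,s$ with $\la_r=\la_s=h$. Having a radical of dimension $e=\#\{r:\la_r=h,\ b_r=1\}$ is a condition of codimension $\binom e2$, and this is the sum of the terms with $r>s$. The second equality follows from $\sum b_r^2=k+2q$.

\begin{lemma}\label{straight}
Let $Y$ be the variety of pairs $(v,F)$ such that $(v,x)$ has type $c$, $F\subseteq\ker x\cap v^\perp$ is isotropic, and the reduction by $F$ has type $d$. The pairs with $F$ straight form a dense open subset of $Y$.
\end{lemma}

\begin{proof}
If $F$ is not straight, there are blocks with $(\la_r,b_r)=(h+1,2)$ and $(\la_s,b_s)=(h,0)$, where $h\ge1$. We deform $(v,F)$ inside $B_r\oplus B_s$.

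Let $A=\C[[t]]$ and let $\omega$ be the standard symplectic form in two variables. Give $\C((t))^2\oplus\C((t))^2$ the form $t^{h+1}\omega\oplus t^h\omega$, and put
$$L=A^2\oplus A^2,\qquad L'=t^{-1}A^2\oplus A^2 .$$
Let $L^\vee$ be the dual lattice of $L$. We identify $B_r\oplus B_s$ with $L^\vee/L$, with $x=t$ and the form given by the residue. The part of $F$ in these blocks is $L'/L$.

Let $\psi$ be an endomorphism of $\C^2$ of rank one, and $\psi^*$ its adjoint, so that $\psi\psi^*=\psi^*\psi=0$. The operator
$$\xi(y,z)=(-t^{-1}\psi^*z,\ \psi y)$$
is skew-adjoint of square zero. So $g_\eps=1+\eps\xi$ is an isometry for all $\eps\in\C$. We have $L\subset g_\eps L'\subset t^{-1}L$, and $g_\eps L'/L$ is the graph of $\eps\psi$.

Lift the component of $v$ in $B_r\oplus B_s$ to a vector $(y,z)$ in $\Lambda=t^{-\mu_r}A^2\oplus t^{-\mu_s}A^2$. Replace $L'$ and $(y,z)$ by their images under $g_\eps$. The resulting pair $(v_\eps,F_\eps)$ still has reduction of type $d$.

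Now $\mu_r-\mu_s$ is $0$ or $1$. If it is $0$, choose $\psi$ so that $\psi^*$ kills the coefficient of $t^{-\mu_s}$ in $z$. If it is $1$, choose $\psi$ to kill the coefficient of $t^{-\mu_r}$ in $y$. In both cases $\xi(y,z)\in\Lambda$, so $v_\eps\in E_\mu$. Hence $(v_\eps,F_\eps)\in Y$ for $\eps$ in a neighbourhood of $0$.

For $\eps\ne0$ the numbers $(b_r,b_s)=(2,0)$ have become $(1,1)$. Density follows by induction on $q$. Openness follows because $\cO$ is open in its closure.
\end{proof}

\section{Proof of Propositions \ref{step} and \ref{raise}}\label{sec:props}

Let $c=(\mu,\nu)$ and $d=(\mu',\nu')$ be types, and put $a=c-d$. Assume that $b_r=a_{2r-1}+a_{2r}$ lies in $\{0,1,2\}$ for all $r$. This holds if $(c,d)$ is admissible. By Lemma \ref{straight}, it also holds if $\cB(c,d)$ is nonempty. For $F$ in the corresponding straight orbit $\cO$, put
$$R(F)=\{v\in E_\mu(V)\cap F^\perp \mid \bar v\in E_{\mu'}(F^\perp/F)\},\qquad \bar v=v+F.$$
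This is the direct sum of its intersections with the blocks. According as $b_r=0$, $1$ or $2$, the space $R(F)\cap B_r$ has dimension
$$2\min(\mu_r,\mu'_r),\qquad\min(\mu_r,\mu_r')+\min(\mu_r,\mu'_r+1),\qquad 2\min(\mu_r,\mu_r'+1).$$
In the first two cases this is $\mu_r+\mu'_r-\lfloor|a_{2r-1}-a_{2r}|/2\rfloor$, and in the third it is one more. Together with \eqref{dimO}, this gives
\begin{equation}\label{count}
\dim\cO+\dim R(F)-\dim E_\mu=N(c)-N(d)-\binom k2-\cost(c,d).
\end{equation}
Notice that \eqref{count} does not require admissibility.

\subsection{Proof of Proposition \ref{step}}
The straight part of $Y$ is an open subset of the vector bundle over $\cO$ with fibres $R(F)$. So if $Y$ is nonempty, it is irreducible by Lemma \ref{straight}. It is also a homogeneous bundle over the open $G_x$-orbit in $E_\mu$, with fibre $\cB(c,d)$. As the stabiliser of $(v,x)$ is connected, $\cB(c,d)$ is irreducible, and its dimension is given by \eqref{count}.

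It remains to decide when a general $v\in R(F)$ has type $c$ and reduction of type $d$. The order of $v_r$ is $\min(\mu_r,\mu'_r)$ if $b_r=0$, and $\min(\mu_r,\mu'_r+1)$ otherwise. The order of $\bar v_r$ is $\min(\mu'_r,\max(\mu_r-1,0))$ if $b_r=2$, and $\min(\mu'_r,\mu_r)$ otherwise. In the language of Lemma \ref{full}:
\begin{itemize}
\item $r$ is full for $v$ if and only if $a_{2r-1}\le1$ and $a_{2r}\ge0$;
\item $r$ is full for $\bar v$ if and only if either $\mu'_r=0$, or $a_{2r-1}\ge0$ and $a_{2r}\le1$.
\end{itemize}

Suppose that $(c,d)$ is admissible. If $r$ is not full for $v$, then $(a_{2r-1},a_{2r})$ is $(1,-1)$ or $(2,0)$. In the first case $\mu_{r+1}=\mu_r$, and row $r+1$ is full or of the same kind. In the second case $r>1$ and $\nu_{r-1}=\nu_r$, and row $r-1$ is full or of the same kind. Iterating, we reach a full row as required by Lemma \ref{full}. The same argument applies to $\bar v$: a row which is not full has entries $(0,2)$, with $\mu'_{r+1}=\mu'_r$, or $(-1,1)$, with $\nu'_{r-1}=\nu'_r$. Hence $\cB(c,d)$ is nonempty.

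Conversely, suppose that $\cB(c,d)$ is nonempty, and consider an even defect $2r$.

Let $a_{2r}\le-1$, and take $s$ as in Lemma \ref{full} for $v$. If $s\le r$ and $\nu_s=\nu_r$, then $a_{2s}\le a_{2r}<0$, which is impossible for a full row. So $s>r$ and
$$\mu'_r\ge\mu'_{r+1}\ge\mu'_s\ge\mu_s-1=\mu_{r+1}-1=\mu_r-1 .$$
Since $a_{2r-1}=b_r-a_{2r}\ge1$, equality holds throughout. We get $\mu_r=\mu_{r+1}$ and the pattern $(1,-1,1)$.

Let $a_{2r}\ge2$. We claim that $\mu_r\ge\mu_{r+1}\ge\mu'_{r+1}=\mu'_r$. This is clear if $\mu'_r=0$. Otherwise take $s$ as in Lemma \ref{full} for $\bar v$. Then $\mu'_s>0$, so $a_{2s-1}\ge0$ and $a_{2s}\le1$. If $s\le r$ and $\nu'_s=\nu'_r$, then $a_{2s}\ge a_{2r}\ge2$, which is false. So $s>r$ and $\mu_s\ge\mu'_s=\mu'_r$, and the claim follows. Since $a_{2r-1}=b_r-a_{2r}\le0$, equality holds throughout the claim. We get $\mu_r=\mu_{r+1}$ and the pattern $(0,2,0)$.

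By Lemma \ref{shift}(1), $\cB((p,c),(p,d))$ is nonempty for $p>\la_1$. Applying what we have just proved to this step gives the conditions at the odd defects of $(c,d)$. The index $1$ is not a defect, since $p\ne c_2$. \qed

\subsection{Proof of Proposition \ref{raise}}
Let $(\mu^i,\nu^i)$ be the terms of $S$, and $\la^i=\mu^i+\nu^i$. Let $\cF$ be the variety of isotropic flags with $xF_i\subseteq F_{i-1}$ such that, for all $i$, the space $V_i=F_i^\perp/F_i$ has Jordan type $\la^i\cup\la^i$ and $F_i/F_{i-1}\subset V_{i-1}$ is straight. No condition involving $v$ is imposed. This is an iterated fibre bundle whose fibres are straight orbits $\cO_i$. So it is irreducible of dimension $\sum\dim\cO_i$.

On $\cF$ we have vector bundles $E_i=E_{\mu^i}(V_i)$, and subbundles $R_i=R(F_i/F_{i-1})\subseteq E_{i-1}$ formed using the $i$-th step of $S$. The vector $v$ is a section of $E_0$ on $\cF_0=\cF$. Inductively, let $\cF_i\subseteq\cF_{i-1}$ be the zero locus of the section of $E_{i-1}/R_i$ induced by $v$. On $\cF_i$, the vector $v$ lies in $F_i^\perp$ and induces a section of $E_i$.

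By Krull's theorem and \eqref{count}, every component of $\cF_m$ has dimension at least
$$\sum_i\big(\dim\cO_i+\operatorname{rk}R_i-\operatorname{rk}E_{i-1}\big)=D^\alpha_{c/d}-\cost S .$$
Let $\cF^\circ$ be the open subset of $\cF_m$ where the last reduction has type $d$. Then $\cF^\circ\subseteq\cC^\alpha_{c/d}$.

Since $S$ is obtained by raising $T$, the set $\cF^\circ$ contains $\cF\cap\Phi^{-1}(T)$. The latter is a nonempty open subset of $\Phi^{-1}(T)$, by Lemma \ref{straight}. Choose a point of it which lies on no other component of $\cC^\alpha_{c/d}$. Comparing dimensions at this point gives $D^\alpha_{c/d}-\df T\ge D^\alpha_{c/d}-\cost S$. \qed

\section{Bounding the Defect}\label{sec:bounds}

For a type $e$ and $j\ge1$, put
$$\rho_j(e)=e_j+e_{j+1},\qquad\gamma_j(e)=(-1)^{j-1}(e_j-e_{j+1}).$$
A \emph{path} is a bounded function $\theta:\Z_{\ge0}\to\Z$ with $\theta(0)=0$ and $|\theta(h+1)-\theta(h)|=1$ for all $h$. Given a path, define
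$$\hat\gamma_j=\begin{cases}\max(\gamma_j,\theta(\rho_j))&j\text{ odd},\\ \min(\gamma_j,\theta(\rho_j))&j\text{ even},\end{cases}
\qquad \eta_j=\tfrac12|\hat\gamma_j-\gamma_j|,\qquad\delta_\theta(e)=\sum_j\eta_j(e).$$
The $\eta_j$ are integers, since $\gamma_j$ and $\theta(\rho_j)$ both have the parity of $\rho_j$.

\begin{theorem}\label{bound}
Let $\overline{\Phi^{-1}(T)}$ be an irreducible component of $\cC^\alpha_{c/d}$. For every path $\theta$,
$$\df T\le\delta_\theta(c)+\delta_\theta(d)+\sum_i\lfloor\alpha_i/2\rfloor .$$
If $\theta$ has period $2$, the last sum may be omitted.
\end{theorem}

\begin{proof}
Put $w^i_j=\lfloor\frac12|\hat\gamma_j(c^{i-1})-\hat\gamma_j(c^i)|\rfloor$. Both functions $h\mapsto\frac12(h\pm\theta(h))$ are nonnegative and weakly increasing. So replacing each $\mu_r$ by $\max(\mu_r,\frac12(\la_r+\theta(\la_r)))$, with $\la$ fixed, raises a type. This replaces $\gamma_j$ by $\hat\gamma_j$ for odd $j$. Do this to all the intermediate terms of $T$. Proposition \ref{raise} gives
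\begin{equation}\label{odd}
\df T\le\sum_{j\text{ odd}}\Big(\eta_j(c)+\eta_j(d)+\sum_iw_j^i\Big),
\end{equation}
where the terms $\eta_j$ allow for the fact that the two ends are not raised.

By Lemma \ref{shift}(1), the shifted chain $((p,c^i))_i$ also labels a component when $p$ is large, and it has the same number of defects. We have $\rho_{j+1}(p,e)=\rho_j(e)$ and $\gamma_{j+1}(p,e)=-\gamma_j(e)$. Apply \eqref{odd} to the shifted chain and the path $-\theta$. Its first index contributes nothing, because $p-c^i_1$ exceeds all values of $-\theta$ and changes by at most $1$ at each step. We obtain \eqref{odd} with the sum taken over even $j$. Adding the two inequalities,
$$2\df T\le\delta_\theta(c)+\delta_\theta(d)+\sum_{i,j}w^i_j .$$

Fix $i$, and write $e=c^{i-1}$, $a=c^{i-1}-c^i$ and $w_j=w_j^i$. It suffices to prove that
\begin{equation}\label{onestep}
\sum_jw_j\le\df(c^{i-1},c^i)+\lfloor\alpha_i/2\rfloor,
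\end{equation}
and that the last term may be omitted if $\theta$ has period $2$.

First let $l$ be a defect of this step. At both ends of the step we have $\rho_{l-1}=\rho_l$ and $\gamma_{l-1}=\gamma_l$. So $\hat\gamma_{l-1}$ and $\hat\gamma_l$ are, in some order, the maximum and the minimum of $\gamma_l$ and $\theta(\rho_l)$. Sorting two pairs of numbers does not increase their $\ell^1$-distance, and $\gamma_l$ changes by $2$. Hence
$$w_{l-1}+w_l\le1+\tfrac12\big|\theta(\rho_l(c^{i-1}))-\theta(\rho_l(c^i))\big| .$$
The right side is $1$ if $a_l=-1$ or if $\theta$ has period $2$. It is at most $2$ if $a_l=2$.

Every remaining index $j$ has $a_j,a_{j+1}\in\{0,1\}$. Unless both are $1$, each of $\gamma_j$ and $\theta(\rho_j)$ changes by at most $1$, and $w_j=0$. If both are $1$, then $\gamma_j$ is unchanged, and
$$w_j\le\tfrac12|\theta(\rho_j)-\theta(\rho_j-2)|\le1,\qquad\text{where }\rho_j=\rho_j(e).$$
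This finishes the case of period $2$.

In general, call $j$ \emph{heavy} if $a_j=a_{j+1}=w_j=1$. If $j$ is heavy and odd, then one of $\theta(\rho_j)$ and $\theta(\rho_j-2)$ is at least $\gamma_j+2$. If it is heavy and even, then one of them is at most $\gamma_j-2$. In both cases
\begin{equation}\label{heavy}
(-1)^{j-1}\theta(\rho_j-1)>e_j-e_{j+1}.
\end{equation}

Call a maximal segment $(a_k,\dots,a_l)=(1,-1,1,\dots,-1,1)$, possibly of length one, a \emph{string}. If $a$ has $q$ entries equal to $2$, then it has $\alpha_i-2q$ strings. A heavy index $j$ joins the string ending at $j$ to the string starting at $j+1$.

No string is joined at both of its ends. Indeed, admissibility gives $e_k=e_l$, and $k-1$ and $l$ have opposite parity. If both were heavy, adding the two inequalities \eqref{heavy} would give
$$|\theta(\rho_{k-1}-1)-\theta(\rho_l-1)|>e_{k-1}-e_{l+1}=\rho_{k-1}-\rho_l\ge0,$$
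which is impossible for a path. So there are at most $\lfloor\alpha_i/2\rfloor-q$ heavy indices. The indices attached to defects contribute at most $\df(c^{i-1},c^i)+q$, and \eqref{onestep} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Only the upper bound remains. We have $\delta_\theta(0)=0$ for every path. For the paths $(0,-1,0,-1,\dots)$ and $(0,1,0,1,\dots)$, the function $\delta_\theta$ is $\delta_+$ and $\delta_-$ respectively. So $\df T\le\delta_\pm(c)$.

Next, $|\gamma_j(c)-\gamma_{j+1}(c)|=c_j-c_{j+2}=\rho_j(c)-\rho_{j+1}(c)$, and $\rho_j(c)=\gamma_j(c)=0$ for large $j$. So there is a path through all the points $(\rho_j(c),\gamma_j(c))$. It has $\delta_\theta(c)=0$, which gives $\df T\le\sum_i\lfloor\alpha_i/2\rfloor$.
\end{proof}

\section{Small Components and the Main Theorem}\label{sec:small}

\subsection{Generic steps}
Let $\eps_j$ be the $j$-th unit sequence, and let $\ell$ be the last index with $c_\ell>0$. The normal form shows that $\ker x\cap v^\perp$ has dimension $\ell$. Call the step $(c,c-a)$ \emph{generic} in the following two cases:
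\begin{itemize}
\item $a=\eps_{\ell-k+1}+\dots+\eps_\ell$, where $c_{\ell-k+1},\dots,c_\ell$ are all positive;
\item $a=2\eps_\ell$, where $\ell\ge2$, $c_{\ell-1}=0$ and $c_\ell\ge2$. Here we put $k=2$.
\end{itemize}
These steps are admissible, with no defect and one defect respectively. By Proposition \ref{step}, $\cB(c,c-a)$ has dimension $k(\ell-k)$ in both cases. It is therefore open in the Grassmannian of $\ker x\cap v^\perp$.

It follows that $\cC^{(k,\alpha)}_{c/d}$ has an open subset which is a fibre bundle over $\cB(c,c-a)$ with fibre $\cC^\alpha_{(c-a)/d}$. So a chain which labels a component still does so after a generic step is put in front of it.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Given $\alpha$, let $\beta^i$ be the partition of $\alpha_i$ of the form $(2,\dots,2)$ or $(2,\dots,2,1)$. Take $c=(\varnothing,\sum_i\beta^i)$. The chain which removes $\beta^i$ from $\nu$ at step $i$ is admissible, and has $\sum_i\lfloor\alpha_i/2\rfloor$ defects. It is the only value of $\Phi$. Indeed $v=0$, each step removes between $0$ and $2$ boxes from each row, and $\nu_1+\dots+\nu_r=\sum_i\min(2r,\alpha_i)$ for all $r$.

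Given $c$, choose integers $q_j$ with $0\le q_j\le n_j/2$. The pairs $\{j,j+1\}$ with $n_j>0$ are disjoint, because $c_j\ge c_{j+2}$. Reduce $c$ to $0$ by generic steps $\eps_\ell$, with one exception. When $q_j>0$, $\ell=j+1$ and the last entry has come down to $c_j+2q_j$, take $c_j$ steps $\eps_j+\eps_{j+1}$ and then $q_j$ steps $2\eps_{j+1}$. All these steps are generic, so we obtain a component of defect $\sum q_j$.
\end{proof}

\subsection{Invariant isotropic subspaces}
Let $c=(\mu,\nu)$ and $d=(\mu',\nu')$, and let $\kappa$ be a partition of $|c|-|d|$. Let $\cI_\kappa$ be the variety of isotropic $x$-stable subspaces $F\subseteq v^\perp$ which have Jordan type $\kappa$ and reduction of type $d$. Let $m_\kappa$ be the coefficient of the Schur function $s_\kappa$ in $s_{\mu/\mu'}s_{\nu/\nu'}$.

\begin{proposition}\label{LR}
We have $\dim\cI_\kappa\le N(c)-N(d)-N(\kappa)$, and exactly $m_\kappa$ components have this dimension. If $\cI_\kappa\neq\varnothing$ and $m_\kappa=0$, then $\cC^{\kappa^{tr}}_{c/d}$ has a component of positive defect.
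\end{proposition}

\begin{proof}
The part of $\cC^\alpha_{c/d}$ where $F_m\in\cI_\kappa$ is a fibre bundle over $\cI_\kappa$. Its structure group is the centraliser of a nilpotent element of a general linear group, which is connected. Its fibre is a Spaltenstein variety of type A. By \cite{Spa}, the fibre has $K_{\kappa^{tr},\alpha}$ components, all of dimension $N(\kappa)-\sum\binom{\alpha_i}2$, where $K$ denotes a Kostka number. Taking all $\alpha_i=1$ and using Proposition \ref{strata} gives the dimension bound.

Let $m'_\kappa$ be the number of components attaining it. Then $\sum_\kappa m'_\kappa K_{\kappa^{tr},\alpha}$ is the number of chains of content $\alpha$ from $c$ to $d$ without defects. This is the coefficient of the monomial with exponent $\alpha$ in $s_{(\mu/\mu')^{tr}}s_{(\nu/\nu')^{tr}}$, namely $\sum_\kappa m_\kappa K_{\kappa^{tr},\alpha}$. The Kostka matrix is invertible, so $m'_\kappa=m_\kappa$.

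For $\alpha=\kappa^{tr}$, the partition $\kappa$ is the largest possible Jordan type of $F_m$ in the dominance order. So the condition $F_m\in\cI_\kappa$ is open, and the last statement follows.
\end{proof}

We use the following result of \cite{PRV}. Let $\mu,\nu$ have at most $s$ rows, and let $\pi$ be the partition with parts $\mu_r+\nu_{s+1-r}$, for $1\le r\le s$. Then $s_\pi$ occurs in $s_\mu s_\nu$, and every $\kappa$ with at most $s$ rows such that $s_\kappa$ occurs in $s_\mu s_\nu$ dominates $\pi$. Recall also that $s_{\mu\cup\nu}$ occurs in $s_\mu s_\nu$, and that every partition which occurs dominates $\mu\cup\nu$. In particular, there is a semistandard bitableau of shape $(\mu,\nu)$ and content $\alpha$ whenever $\mu^{tr}+\nu^{tr}$ dominates the decreasing rearrangement of $\alpha$.

\subsection{Proof of Theorem \ref{main}(3) and (4)}
If \eqref{interlace} holds, all components have defect zero by (1). So assume that $\delta_+(c)$ and $\delta_-(c)$ are both positive. Call $c$ \emph{impure} if some $\cC^\alpha_c$ has both a component of defect zero and a component of positive defect. There are three cases.

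\medskip
\textbf{Case 1: $\la$ has one row.} Here $n_1\ge2$, so components of positive defect exist by (2). We show that each $\cC_c^\alpha$ is nevertheless equidimensional.

The possible steps have $a=(1,0)$, $(0,1)$, $(1,1)$ or $(0,2)$, and the last occurs only when $\mu$ is already empty. Suppose that a chain has a step $(1,0)$ and a step $(0,2)$. The second of these comes later, and the types between them have $\nu_1\ge2$. Raise these types by one box. The two steps become $(0,1)$ and $(1,1)$, and the cost drops. By Proposition \ref{raise}, the chain does not label a component.

Let $q$ be the number of parts of $\alpha$ equal to $2$. By the above, a component of positive defect has exactly $\mu_1$ steps $(1,1)$, so its defect is $q-\mu_1$. A component of defect zero requires $q\le\mu_1$. So every component has defect $\max(q-\mu_1,0)$.

\medskip
\textbf{Case 2: $\la$ has at least two rows, and $n_j\ge2$ for some $j$.} Use the construction in the proof of (2), with $q_j=1$ and all the other $q$'s zero. It gives a component of defect $1$, for a composition $\alpha$ with $c_j+1$ parts equal to $2$ and all other parts equal to $1$.

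The $h$-th part of $\mu^{tr}+\nu^{tr}$ is $\#\{l:c_l\ge h\}$, which is at least $2$ for $h\le c_j$. Also $c$ has a nonzero entry outside positions $j$ and $j+1$: this holds by assumption if $j=1$, and $c_{j-1}\ge c_{j+1}>0$ otherwise. So the first $c_j+1$ parts sum to at least $2c_j+2$. Hence a semistandard bitableau of content $\alpha$ exists, and $c$ is impure.

\medskip
\textbf{Case 3: all $n_j\le1$.} There are $j<k$ of opposite parity with $n_j=n_k=1$, and necessarily $k\ge j+3$. We show that $c$ is impure.

Impurity passes from $c-a$ to $c$ along a generic step without defect. By Lemma \ref{shift}(2), it also passes from a type to its shifts. So we may delete the entries after position $k+1$, then subtract $c_k$ from all remaining entries, and then delete the first $j-1$ entries, which are still positive. We are reduced to
$$\mu=(q,\mu_2,\dots,\mu_{s-1},1),\qquad\nu=(q+1,\nu_2,\dots,\nu_{s-1},0),\qquad\nu_{s-1}=0,\quad s\ge3 .$$
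By Lemma \ref{full}, we may take $v=\sum v_r$ with $v_r\in B_r$ of order $\mu_r$ for $r<s$, and $v_s=0$.

Let $\kappa^0$ be the partition with parts $\mu_r+\nu_{s+1-r}$, for $1<r<s$. By \cite{PRV} and Proposition \ref{LR}, the space $B_2\oplus\dots\oplus B_{s-1}$ has an $x$-stable Lagrangian of Jordan type $\kappa^0$ containing $v_2+\dots+v_{s-1}$.

The block $B_1$ has size $2q+1$, so inside it $\ker x^{q+1}/\ker x^q$ is a symplectic plane. Choose an isomorphism $\psi$ from this plane to $B_s$ which changes the sign of the form. Then
$$\{w+\psi(\bar w)\mid w\in B_1\cap\ker x^{q+1}\}$$
is an $x$-stable Lagrangian of $B_1\oplus B_s$. It contains $v_1$ and has Jordan type $(q+1,q+1)$.

Taking the sum of these two subspaces, we see that $\cI_\kappa\ne\varnothing$ for $d=0$ and $\kappa=\kappa^0\cup(q+1,q+1)$. This partition has at most $s$ rows, and is strictly dominated by $\pi=\kappa^0\cup(q+2,q)$. So $m_\kappa=0$, and $\cC_c^{\kappa^{tr}}$ has a component of positive defect.

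On the other hand, $(q+1,q+1)$ dominates $(q+1,q,1)$, and $\kappa^0$ dominates the union of the remaining parts of $\mu$ and $\nu$. So $\kappa$ dominates $\mu\cup\nu$, and a semistandard bitableau of content $\kappa^{tr}$ exists. Thus $c$ is impure, and Theorem \ref{main} is proved. \qed

\begin{example}
Take $(\mu,\nu)=((1,1,1),(2))$, so that $c=(1,2,1,0,1)$, and let $\alpha=(3,2)$. The expected dimension is $4$. There are four admissible chains, with middle terms
$$c^1=(1,1),\qquad(0,2),\qquad(1,0,1),\qquad(0,1,0,1).$$
The first is semistandard, and each of the others has one defect. Proposition \ref{raise} excludes the second chain, and after a shift it excludes the third. Case 3, with $\kappa=(2,2,1)$, then shows that the fourth labels a component. So there are exactly two components, of dimensions $4$ and $3$. Here all $n_j\le1$, which is the condition for a bipartition to be special (see \cite{AHS}). Thus \eqref{interlace} cannot be weakened to the condition of being special.
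\end{example}

The flags in \cite{RS} contain a Lagrangian. The other parabolic subgroups of $G$ lead to flags with $v\in F_m$, $xF_m^\perp\subseteq F_m$ and $\dim F_m^\perp/F_m=2k$. These form the varieties $\cC^\alpha_{c/d}$ with $d=(\varnothing,1^k)$. If they are included, only the first condition in \eqref{interlace} survives.

\begin{corollary}
All components of $\cC^\alpha_{c/(\varnothing,1^k)}$ have the expected dimension, for all $k\ge0$ and all $\alpha$, if and only if $\mu_r+1\ge\nu_r\ge\mu_{r+1}$ for all $r$.
\end{corollary}

\begin{proof}
Since $\delta_+(\varnothing,1^k)=0$, the condition is sufficient by Theorem \ref{bound}. Suppose that it fails. By Theorem \ref{main}(2) we may assume that all $n_j\le1$. Then $n_j=1$ for some even $j=2s-2$. Generic steps reduce us to the case where $\la$ has $s$ rows, $\nu_{s-1}=0$ and $\mu_s=1$.

By Lemma \ref{full}, we may drop the term $v_{s1}$ from the normal form of $v$. The span of the basis vectors in the first $s-1$ rows then has reduction of type $(\varnothing,1)$, and its Jordan type $\kappa$ has $s-1$ rows. As $\mu$ has $s$ rows, $m_\kappa=0$. Now apply Proposition \ref{LR}.
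\end{proof}

\section{Further directions}

For orbits satisfying \eqref{interlace}, Theorem \ref{main} lists all the components of every $\cC^\alpha_c$. For the other orbits, it shows that the components are labelled by admissible chains, but we have not determined in general which chains of positive defect occur. Proposition \ref{raise} and its shifted version give necessary conditions only.

We also do not know the largest defect for a fixed orbit when odd values of $n_j$ occur at indices of both parities. By Theorem \ref{main} it is positive, and it lies between $\sum_j\lfloor n_j/2\rfloor$ and $\min\{\delta_+(c),\delta_-(c)\}$.

\begin{thebibliography}{NRS}

\bibitem[AH]{AH} P.~N. Achar and A.~Henderson, \emph{Orbit closures in the enhanced nilpotent cone}, Adv. Math. \textbf{219} (2008), 27--62.

\bibitem[AHS]{AHS} P.~N. Achar, A.~Henderson and E.~Sommers, \emph{Pieces of nilpotent cones for classical groups}, Represent. Theory \textbf{15} (2011), 584--616.

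\bibitem[Kat]{Kat} S.~Kato, \emph{An exotic Deligne--Langlands correspondence for symplectic groups}, Duke Math. J. \textbf{148} (2009), 305--371.

\bibitem[Kim]{Kim} D.~Kim, \emph{On total Springer representations for the symplectic Lie algebra in characteristic 2 and the exotic case}, arXiv:1909.01901.

\bibitem[Li]{Li} Y.~Li, \emph{Spaltenstein varieties of pure dimension}, arXiv:1901.00385.

\bibitem[NRS]{NRS} V.~Nandakumar, D.~Rosso and N.~Saunders, \emph{Irreducible components of exotic Springer fibres}, J. Lond. Math. Soc. \textbf{98} (2018); arXiv:1611.05844.

\bibitem[PRV]{PRV} K.~R. Parthasarathy, R.~Ranga Rao and V.~S. Varadarajan, \emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. \textbf{85} (1967), 383--429.

\bibitem[RS]{RS} D.~Rosso and N.~Saunders, \emph{Exotic Spaltenstein varieties}, arXiv:2410.00235.

\bibitem[Spa]{Spa} N.~Spaltenstein, \emph{The fixed point set of a unipotent transformation on the flag manifold}, Indag. Math. \textbf{38} (1976), 452--456.

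\bibitem[Tra]{Tra} R.~Travkin, \emph{Mirabolic Robinson--Schensted--Knuth correspondence}, Selecta Math. \textbf{14} (2009), 727--758.

\end{thebibliography}
\end{document}
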